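\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ii}{\mathcal I}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tot}[1]{\left[\!\!\left[ #1\right]\!\!\right]}

\begin{document}

\title[Minimality of cylinders and drops]
{Cylinders and drops are the only minimizers of the periodic fractional perimeter in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the minimizers of the fractional perimeter per period among subsets of $\R^3$ that are periodic in one direction and have prescribed volume per period. For every exponent $s\in(0,1)$ there is a single critical volume. Above it, the straight cylinder is the only minimizer. Below it, every minimizer is an array of smooth drops with disjoint closures. At the critical volume both types occur, and there are no others. The main step shows that every nonlocal unduloid has larger perimeter than the cylinder or the array of round balls with the same period and volume. The difficulty is that nonlocal unduloids satisfy no ordinary differential equation. We write the perimeter of a set of revolution as an average of explicit square roots, and we express the energy of a critical point through the second variation at the cylinder and an algebraic remainder. A maximum principle for the Jacobi field of a rotation controls this remainder. No assumption is made on the size of $s$ or on closeness to a cylinder.
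\end{abstract}

\maketitle

\section{Introduction and main result}
Among periodic subsets of $\R^3$ with a given volume per period, the classical perimeter is minimized by a row of balls or by a straight cylinder. Delaunay's unduloids interpolate between these two shapes and are critical points, but they never minimize. We prove the corresponding statement for the fractional perimeter, for every volume and every exponent.

Fix $s\in(0,1)$ and write points of $\R^3$ as $X=(x,z)\in\R\times\R^2$. For a measurable set $E$ with period $L$ in $x$, let
\begin{equation}\label{e:perimeter}
 \Pp_s(E)=\int_{E\cap((0,L)\times\R^2)}\int_{\R^3\setminus E}|X-Y|^{-3-s}\,dY\,dX.
\end{equation}
This periodic version of the perimeter of \cite{CRS} was introduced in \cite{DDPV}. A \emph{minimizer} is a set that minimizes $\Pp_s$ among all measurable sets with the same period $L$ and the same volume $V$ per period. Cabr\'e, Csat\'o, and Mas \cite[Theorem 1.1]{CCM} proved that minimizers exist for every $V>0$. They also proved that, up to a translation and a null set, each minimizer has the form
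\[
 E_v=\{(x,z):|z|^2<v(x)\},
\]
where the profile $v\ge0$ is even, $L$-periodic, and nonincreasing on $(0,L/2)$. Note that $v$ is the square of the radius. Constant profiles give straight cylinders. We call $E_v$ an \emph{array of drops} if it is the union of the translates by $L\mathbb Z\times\{0\}$ of one bounded domain whose closure lies in $\{|x|<L/2\}$ and whose boundary is a smoothly embedded sphere.

For the classical perimeter, the alternative between balls and cylinders is due to Athanassenas \cite{Ath} and Vogel \cite{Vogel}. Pedrosa and Ritor\'e \cite{PR} extended it to dimensions at most eight and showed that it fails in dimensions at least ten. An analogous picture for $\Pp_s$ in low dimensions was proposed in \cite[Section 1.2]{CCM} and is stated as a conjecture by Bruera \cite{Bruera}. So far it has been supported by results at the two ends of the range of volumes. At small volume, minimizers are close in measure to arrays of balls \cite[Theorem 3]{DDPV}. At large volume, Seo proved that cylinders are the only minimizers, first in the plane \cite{Seo1} and then in every dimension \cite{Seo2}. Our main theorem gives the whole picture in $\R^3$.

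\begin{theorem}\label{t:main}
Let $s\in(0,1)$ and $L=1$. There is a number $V_*=V_*(s)$, with $7\pi/160<V_*<\infty$, such that the following hold up to translations and null sets.
\begin{enumerate}
\item[(i)] If $V>V_*$, the straight cylinder is the only minimizer.
\item[(ii)] If $V<V_*$, every minimizer is an array of drops.
\item[(iii)] If $V=V_*$, the cylinder and at least one array of drops are minimizers, and every minimizer is of one of these two types.
\end{enumerate}
In particular, every minimizer has smooth boundary.
\end{theorem}

For a general period the critical volume is $V_*L^3$. The number $7\pi/160\approx0.137$ may be compared with the classical critical volume $4\pi/81\approx0.155$. The shape of the minimizer jumps at $V_*$, and the jump occurs before the cylinder loses stability: by Lemma~\ref{l:quadratic}, cylinders with $V\ge7\pi/160$ have positive second variation under volume-preserving changes of the profile. The theorem does not give the value of $V_*$ or uniqueness of the drop.

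Related results concern critical points. A smooth critical point has constant nonlocal mean curvature
\[
 H_s[E](X)=\mathrm{p.v.}\int_{\R^3}\frac{\chi_{\R^3\setminus E}(Y)-\chi_E(Y)}{|X-Y|^{3+s}}\,dY,\qquad X\in\partial E.
\]
We call $E_v$ a \emph{nonlocal unduloid} if its boundary is a smooth surface on which $H_s$ is constant, and $v$ is even, periodic, nonconstant, nonincreasing on $(0,L/2)$, and bounded between two positive constants. Periodic solutions bifurcating from cylinders were constructed in \cite{CFSW,CFW1}, and arrays of distant near-balls in \cite{CFW2}. In the plane, Bruera \cite{Bruera} proved that the solutions on the first bifurcating branch are unstable when they are close to a strip and $s$ is close to one. The following comparison applies to all nonlocal unduloids in $\R^3$.

\begin{proposition}\label{p:unduloid}
Let $s\in(0,1)$, and let $E$ be a nonlocal unduloid with period $L$ and volume $V$ per period. If $V\ge7\pi L^3/160$, then $\Pp_s(E)$ is strictly larger than the perimeter of the cylinder with the same volume per period. If $V<7\pi L^3/160$, it is strictly larger than the perimeter of the $L$-periodic array of round balls of volume $V$.
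\end{proposition}

This is a comparison of energies; we do not prove that nonlocal unduloids are unstable. Theorem~\ref{t:main} follows from it once we exclude drops that touch at a point of the axis and establish regularity.

The proof of Proposition~\ref{p:unduloid} starts from a formula that is special to three dimensions: $\Pp_s(E_v)$ is an average of square roots of quadratic polynomials in two values of $v$. As in \cite{Seo1,Seo2}, the interaction between unequal sections competes with the concavity of the energy of a cylinder as a function of its volume. Those papers treat arbitrary profiles, for which the interaction wins at large volume. To reach all volumes we use the Euler--Lagrange equation, in two ways. First, criticality along the segment from the cylinder to $v$ cancels the cubic terms of the energy. What remains is one third of the quadratic term and an explicit remainder of fourth order. Second, the Jacobi field of a rotation gives the slope bound $|v'(x)|\le2|x|$, with equality for a ball. This bound makes the remainder a small multiple of the interaction term. Section~\ref{s:profile} proves these facts and estimates the quadratic term and the energy of the balls. Section~\ref{s:main} combines the estimates and proves the theorem.

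\section{Profile comparisons}\label{s:profile}
In this section we dilate so that the profile has mean one, and we write the period as $L=2\ell$. Thus the cylinder is $E_1$, and $V/L^3=\pi/(4\ell^2)$. We denote the average over a period by $\av{\cdot}$ and set
\[
 q=1-\frac s2,\qquad \F(v)=\frac{\Pp_s(E_v)}{\Pp_s(E_1)}.
\]
The threshold in Proposition~\ref{p:unduloid} corresponds to $\ell_0=\sqrt{40/7}$. We also use
\begin{equation}\label{e:parameters}
 \ell_*=\max\{\ell,\ell_0\},\qquad \rho^3=\tfrac32\ell_*,\qquad \rho_0^3=\tfrac32\ell_0,\qquad \lambda=\log(\rho/\rho_0)\ge0.
\end{equation}
Then $\rho_0^6=90/7$, $2.34<\rho_0^2<2.35$, and $0.4256<\log\rho_0<0.4257$. For $\ell\ge\ell_0$, the number $\rho<\ell$ is the radius of the ball of volume $V$.

\subsection{The profile representation}
For $m>0$ and $a,b\ge0$, define
\[
 R_m(a,b)=\sqrt{m^2+2m(a+b)+(a-b)^2},\qquad R^0=R_m(1,1)=\sqrt{m(m+4)}.
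\]
On $\{(t,m):m>t^2\}$ consider the measure
\[
 d\omega=c_s\,(m-t^2)^{-(1+s)/2}\,\frac{dm\,dt}{m}.
\]
Its marginal in $m$ is a multiple of $m^{-1-s/2}\,dm$, and we choose $c_s$ so that $\int(R^0-m)\,d\omega=1$. Scaling in $m$ gives the first of the identities
\begin{equation}\label{e:moments}
 \int(R_m(a,a)-m)\,d\omega=a^q,\qquad \int\frac{4m^2}{(R^0)^3}\,d\omega=\frac{sq}2,
\end{equation}
and the second follows by differentiating twice at $a=1$. Given a profile, we abbreviate $a=v(x)$ and $b=v(x-t)$. For a function $g$ of $(x,t,m)$, we write $\tot g=\int\av g\,d\omega$.

\begin{lemma}\label{l:representation}
Every nonnegative periodic $v\in L^1_{\mathrm{loc}}(\R)$ satisfies
\[
 \F(v)=\tot{R_m(a,b)-m}.
\]
\end{lemma}

\begin{proof}
We use the classical formula for the radiative exchange between coaxial discs,
\[
 \int_{|z|^2<a}\int_{|z'|^2<b}\frac{dz'\,dz}{(m+|z-z'|^2)^2}=\frac{\pi^2}{2m}\bigl(m+a+b-R_m(a,b)\bigr).
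\]
To verify it, note that both sides vanish when $ab=0$ and have the same mixed derivative in $a$ and $b$, namely
\[
 \frac\pi2\int_0^{2\pi}\frac{d\theta}{(m+a+b-2\sqrt{ab}\cos\theta)^2}=\frac{\pi^2(m+a+b)}{R_m(a,b)^3}.
\]
The kernel has integral $\pi/m$ over $\R^2$. Hence the interaction of the first disc with the complement of the second is $\frac{\pi^2}{2m}(R_m(a,b)-m+a-b)$. For fixed $t$, the term $a-b$ has mean zero in $x$. The lemma now follows from Tonelli's theorem and the identity
\[
 (t^2+|z-z'|^2)^{-(3+s)/2}=C_s\int_{t^2}^\infty\frac{(m-t^2)^{-(1+s)/2}}{(m+|z-z'|^2)^2}\,dm.\qedhere
\]
\end{proof}

Put $\delta=v-1$ and
\begin{equation}\label{e:variables}
 \mu=\frac4{m+4},\qquad \beta=\mu\Bigl(\frac{a+b}2-1\Bigr),\qquad \gamma=\frac{(a-b)^2}{m(m+4)}.
\end{equation}
Then $\av\beta=0$ and $\beta\ge-\mu\ge-1$. Along the segment $1+\theta\delta$, the square root in Lemma~\ref{l:representation} equals $R^0\sqrt{1+\theta\beta+\theta^2\gamma}$. We further define
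\begin{equation}\label{e:remainder}
 w=\sqrt{1+\beta+\gamma}-1,\qquad Z=w-\frac\beta2,\qquad \Ee=Z\Bigl(\frac{2w^2}{1+w}-Z\Bigr).
\end{equation}
Thus $\gamma=w^2+2Z$.

\begin{lemma}\label{l:critical}
If $v$ is smooth and positive, $\av v=1$, and $H_s[E_v]$ is constant, then
\begin{align}
 \F(v)-1&=\frac16\tot{R^0\Bigl(\gamma-\frac{\beta^2}4-\Ee\Bigr)},\label{e:hermite}\\
 \F(v)&\ge\Bigl(\frac{3+\av{v^2}}4\Bigr)^{-s/2}.\label{e:long}
\end{align}
\end{lemma}

\begin{proof}
The first variation of $\Pp_s$ is the nonlocal mean curvature; see the proof of \cite[Theorem 1.1(iii)]{CCM}. Since $\av\delta=0$, the derivative of $\F(1+\theta\delta)$ vanishes at $\theta=1$. That is,
\begin{equation}\label{e:critical}
 \tot{R^0\,\frac{\beta+2\gamma}{1+w}}=0.
\end{equation}
Here $|a-b|\le C\min\{1,\sqrt m\}$, so the differentiated integrand is bounded by $C\min\{1,\sqrt m\}$, which is $\omega$-integrable. Substituting $\beta=2(w-Z)$ and $\gamma=w^2+2Z$ verifies the identity
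\[
 6w-\frac{\beta+2\gamma}{1+w}=2\beta+\gamma-\frac{\beta^2}4-\Ee.
\]
Since $\F(v)-1=\tot{R^0w}$ and $\av\beta=0$, this proves \eqref{e:hermite}.

For the second assertion, we use
\[
 1+w-\frac{\beta+2\gamma}{4(1+w)}=\frac12\Bigl(1+w+\frac{1+\beta/2}{1+w}\Bigr)\ge\sqrt{1+\beta/2}.
\]
With $\tilde a=(1+a)/2$ and $\tilde b=(1+b)/2$, concavity of the square root gives
\[
 R^0\sqrt{1+\beta/2}=\sqrt{m^2+2m(\tilde a+\tilde b)}\ge\tfrac12R_m(\tilde a,\tilde a)+\tfrac12R_m(\tilde b,\tilde b).
\]
By \eqref{e:critical} and \eqref{e:moments}, $\F(v)\ge\av{\tilde v^q}$, where $\tilde v=(1+v)/2$. Jensen's inequality for the probability density $\tilde v$ gives $\av{\tilde v\,\tilde v^{-s/2}}\ge\av{\tilde v^2}^{-s/2}$, which is \eqref{e:long}.
\end{proof}

\subsection{A slope bound from rotations}
The next argument is an infinitesimal form of Alexandrov reflection in tilted planes, a method used for classical surfaces in \cite{KKS}.

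\begin{lemma}\label{l:slope}
If $E_v$ is a nonlocal unduloid, then $v$ is smooth and
\[
 -2x\le v'(x)\le0\qquad(0\le x\le\ell).
\]
\end{lemma}

\begin{proof}
Let $M=\partial E_v$, with outer normal $\nu$. If a Killing field $W$ is tangent to $M$ at $X$, then
\begin{equation}\label{e:jacobi}
 \mathrm{p.v.}\int_M\frac{W(Y)\cdot\nu(Y)}{|X-Y|^{3+s}}\,d\mathcal H^2(Y)=0.
\end{equation}
Indeed, $W$ is the sum of the constant field $W(X)$ and an infinitesimal rotation about $X$. The constant field contributes one half of the tangential derivative of $H_s$ in the direction $W(X)$, which is zero; see \cite[Section 2]{CFSW} for this derivative formula, in which the part of the integral away from $X$ can be differentiated directly. The rotation multiplied by $|X-Y|^{-3-s}$ is divergence free and tangent to the spheres centered at $X$. It contributes zero by the divergence theorem.

The radial component $\nu_r$ of $\nu$ is nonnegative. Suppose that it vanishes at $X=(x,r,0)$, where $r>0$. Then $W=e_2$ is tangent at $X$. Pair each $Y\in M$ having $Y_2>0$ with its mirror image in $\{Y_2=0\}$. The mirror image is farther from $X$, and $\nu_2$ changes sign. Since $\nu_r\not\equiv0$, the integral in \eqref{e:jacobi} is positive, a contradiction. Thus $\nu_r>0$, and $u=\sqrt v$ is smooth.

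The normal line to $M$ over $x$ meets the axis at
\[
 \xi(x)=x+\tfrac12v'(x).
\]
We must show that $\xi\ge0$ on $[0,\infty)$. The function $\xi$ is odd and $\xi(x)-x$ is bounded. If the claim fails, $\xi$ therefore attains a negative minimum $\xi_0$ over $[0,\infty)$ at some $x_0>0$. Take $X=(x_0,u(x_0),0)$ and $W(Y)=(Y_1-\xi_0)e_2-Y_2e_1$. At $Y=(y,u(y)\cos\theta,u(y)\sin\theta)$ we have
\[
 W\cdot\nu\,d\mathcal H^2=(\xi(y)-\xi_0)\,u(y)\cos\theta\,dy\,d\theta.
\]
In particular, $W$ is tangent at $X$. Since $\xi'(x_0)=0$, the integral in \eqref{e:jacobi} converges absolutely, and we obtain $\int_\R K(y)(\xi(y)-\xi_0)\,dy=0$, where
\[
 K(y)=u(y)\int_0^{2\pi}\frac{\cos\theta\,d\theta}{\bigl((y-x_0)^2+v(x_0)+v(y)-2u(x_0)u(y)\cos\theta\bigr)^{(3+s)/2}}.
\]
Expansion in powers of $\cos\theta$ shows that this angular integral is positive and decreases as $(y-x_0)^2$ increases with $u(y)$ fixed. As $u$ is even, $K(y)>K(-y)>0$ for $y>0$. Pairing $y$ with $-y$ gives
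\[
 0=\int_0^\infty\Bigl(\bigl(K(y)-K(-y)\bigr)(\xi(y)-\xi_0)-2\xi_0K(-y)\Bigr)\,dy>0,
\]
which is impossible.
\end{proof}

The slope bound says that $v$ is less concentrated than the profile of a ball. We need the following two consequences.

\begin{lemma}\label{l:constraints}
Let $E_v$ be a nonlocal unduloid with $\av v=1$. Whenever $m>t^2$,
\begin{equation}\label{e:constraint}
 \gamma+4\beta_+\le\mu\ell_*^2.
\end{equation}
If $\ell\ge\ell_0$, then also $\av{v^2}\le\frac45\rho^2$.
\end{lemma}

\begin{proof}
Let $v_B(x)=(\rho^2-x^2)_+$, whose integral over $(0,\infty)$ is $\ell_*$. Set $G(x)=\int_0^x(v-v_B)$ and $x_1=\min\{\rho,\ell\}$. By Lemma~\ref{l:slope}, $G$ is convex on $[0,x_1]$. If $x_1=\rho$, then $G\le\ell-\ell_*\le0$ on $[\rho,\ell]$. Otherwise $G(x_1)\le\ell(1-\frac23\rho^2)<0$. Since $G(0)=0$, in both cases $G\le0$ on $[0,\ell]$.

When $\ell\ge\ell_0$, we have $G(\ell)=0$, and integration by parts gives
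\[
 \int_0^\ell(v^2-v_B^2)=-\int_0^\ell G\,(v+v_B)'\le0.
\]
As $\int_0^\ell v_B^2=\frac8{15}\rho^5=\frac45\rho^2\ell$, the bound on $\av{v^2}$ follows.

Next we show that
\begin{equation}\label{e:position}
 x^2+4\delta(x)\le\ell_*^2\qquad(0\le x\le\ell).
\end{equation}
Monotonicity of $v$ gives $xv(x)\le\int_0^xv_B$. For $x\le\rho$ this means $v(x)\le\rho^2-x^2/3$. The left side of \eqref{e:position} is then at most $4(\rho^2-1)$, which is less than $\frac49\rho^6=\ell_*^2$ because $\rho^2>2.34$. For $x\ge\rho$, the left side is at most $x^2+4(\ell_*/x-1)$. This convex function is at most $\ell_*^2$ at both $x=\rho$ and $x=\ell_*$. Hence \eqref{e:position} holds.

By Lemma~\ref{l:slope} and \eqref{e:position}, the positive function $h=(\ell_*^2-4\delta)^{1/2}$ satisfies $|v'|\le2h$ on $\R$, and so $|h'|\le4$. Therefore
\[
 (a-b)^2\le t^2\bigl(h(x)+h(x-t)\bigr)^2\le4t^2\bigl(\ell_*^2-2(a+b-2)\bigr).
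\]
We also have $(a-b)^2\le4t^2\ell_*^2$, since $|v'|\le2\ell$. Multiplying these two bounds by $\mu/(4m)$ and using $t^2<m$ proves \eqref{e:constraint}.
\end{proof}

\subsection{A pointwise bound for the remainder}
The following inequality involves neither $s$ nor the profile.

\begin{lemma}\label{l:pointwise}
Let $\beta\ge-1$ and $\gamma\ge0$, with $1+\beta+\gamma>0$. The remainder defined in \eqref{e:remainder} satisfies
\[
 \Ee\le\gamma\,\max\Bigl\{\frac{\beta_-}7,\ \frac{\gamma+4\beta_+}{40}\Bigr\}.
\]
\end{lemma}

\begin{proof}
If $Z\le0$, then $\Ee\le0$. We may thus assume $Z>0$. Recall that $\beta=2(w-Z)$ and $\gamma=w^2+2Z$.

\smallskip
\noindent\emph{The case $w\ge0$ and $\beta\ge0$.}
Here $w\ge Z>0$. Writing $Z=\zeta w$, we find
\[
 \frac{\gamma(\gamma+4\beta)-40\Ee}{w^2}=28\zeta^2-\frac{4(w^2+17w-4)}{1+w}\,\zeta+w(w+8).
\]
For $w\le1/5$ all three terms are nonnegative. For $w\ge1/5$ the discriminant of this quadratic in $\zeta$ is negative, because
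\begin{multline*}
 7w(w+8)(1+w)^2-(w^2+17w-4)^2\\
 =6w^2(w-2)^2+2(10w-1)(3w^2-9w+8)+14w>0.
\end{multline*}

\smallskip
\noindent\emph{The case $w\ge0$ and $\beta<0$.}
Here $Z>w$. For fixed $w$ and $Z\ge w$, the remainder $\Ee$ decreases with $Z$ and $\gamma$ increases. The bound $\Ee\le\gamma^2/40$ therefore follows from its validity at $Z=w$.

\smallskip
\noindent\emph{The case $w<0$.}
Put $y=-w$. Then $\beta_-=2(y+Z)\le1$, and
\[
 \beta_-\gamma-7\Ee=11Z^2-2BZ+2y^3,\qquad B=\frac{y(y^2+8y-2)}{1-y}.
\]
This is nonnegative if $B\le0$. If $B>0$ and $y\le3/7$, then $y>1/5$ and
\[
 (y^2+8y-2)^2<2.6<22y(1-y)^2.
\]
Thus $B^2<22y^3$, and the discriminant is negative. If $y>3/7$, then $B>1$ and $Z\le\frac12-y<\frac1{14}$. The quadratic decreases in $Z$ on this range, so it suffices to take $Z=\frac12-y$. With $r=1-y\in[\frac12,\frac47]$, its value is then
\[
 -6r^2+28r-\frac{105}4+\frac7r.
\]
This function is convex on $[\frac12,\frac47]$. At $r=\frac47$ it has negative derivative and equals $\frac2{49}$, so it is positive on the interval.
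\end{proof}

\subsection{A lower bound for the quadratic term}
Let $I_j$ denote the modified Bessel functions. For $0\le\varepsilon<1$ and $k\ge0$, define
\begin{equation}\label{e:symbol}
 \sigma_\varepsilon(k)=
 \frac{\int_0^\infty\tau^{s/2}e^{-\tau}\bigl(I_0(\tau)-\varepsilon I_1(\tau)\bigr)\bigl(1-e^{-k^2/(2\tau)}\bigr)\,d\tau}
 {\int_0^\infty\tau^{s/2}e^{-\tau}\bigl(I_0(\tau)-I_1(\tau)\bigr)\,d\tau}.
\end{equation}
Since $0<I_1<I_0$, this is an increasing concave function of $k^2$ that vanishes at zero. It decreases with $\varepsilon$, while $\sigma_\varepsilon/(1-\varepsilon)$ increases with $\varepsilon$.

\begin{lemma}\label{l:quadratic}
For every Lipschitz profile of mean one and every $\varepsilon\in[0,1)$,
\begin{equation}\label{e:poincare}
 \tot{R^0\Bigl((1-\varepsilon\mu)\gamma-\frac{\beta^2}4\Bigr)}\ge\frac{sq}2\bigl(\sigma_\varepsilon(\pi/\ell)-1\bigr)\av{\delta^2}.
\end{equation}
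Moreover, $\sigma_{1/7}(\pi/\ell_0)>1$ for every $s\in(0,1)$.
\end{lemma}

For $\varepsilon=0$, the left side of \eqref{e:poincare} is the second derivative of $\F(1+\theta\delta)$ at $\theta=0$. This gives the stability statement made after Theorem~\ref{t:main}.

\begin{proof}
Expand $\delta$ in a Fourier series. A mode of frequency $k$ and mean square one contributes
\[
 \int\frac{4m}{(R^0)^3}\bigl((m+2-2\varepsilon)(1-\cos kt)-m\bigr)\,d\omega
\]
to the left side of \eqref{e:poincare}. For $0\le\varepsilon\le1$, we have the Laplace transform and the Gaussian integral
\begin{gather*}
 \frac{m+2-2\varepsilon}{(R^0)^3}=\frac14\int_0^\infty\tau e^{-\tau m/2}e^{-\tau}\bigl(I_0(\tau)-\varepsilon I_1(\tau)\bigr)\,d\tau,\\
 \int me^{-\tau m/2}\cos(kt)\,d\omega=C_s\,\tau^{s/2-1}e^{-k^2/(2\tau)}.
\end{gather*}
Together with \eqref{e:moments}, they show that the contribution equals $\frac{sq}2(\sigma_\varepsilon(k)-1)$. All frequencies of $\delta$ are at least $\pi/\ell$, so \eqref{e:poincare} follows.

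For the last assertion, put $Q=I_0/(I_0-I_1)\ge1$. Let $\mathbb P_s$ be the probability measure proportional to $\tau^{s/2}e^{-\tau}(I_0-I_1)\,d\tau$. Since $\pi^2/(2\ell_0^2)=7\pi^2/80>6/7$,
\[
 \sigma_{1/7}(\pi/\ell_0)\ge\int\varphi\,d\mathbb P_s,\qquad \varphi(\tau)=\frac{1+6Q(\tau)}7\bigl(1-e^{-6/(7\tau)}\bigr).
\]
We claim that
\begin{equation}\label{e:steps}
 \varphi\ge\tfrac{15}{16}\ \text{ on }(0,\infty),\qquad \varphi\ge1.18\ \text{ on }[4,\infty),\qquad \varphi\ge1.32\ \text{ on }[8,\infty).
\end{equation}
For $\tau\le1/4$, we have $\varphi\ge1-e^{-24/7}>15/16$. For larger $\tau$, the inequality $y/(1-e^{-y})\le1+y/2+y^2/12$ gives
\[
 \varphi(\tau)\ge\frac{6\tau(1+6Q(\tau))}{49\tau^2+21\tau+3}.
\]
The recurrence $I_{j-1}-I_{j+1}=2jI_j/\tau$ implies $I_2\le\tau I_1/4$ and $I_0\le(\tau/4+2/\tau)I_1$. Hence $Q\ge(8+\tau^2)/(8-4\tau+\tau^2)$. On $[1/4,2]$ this yields $\varphi\ge15/16$, because
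\begin{multline*}
 32\tau(56-4\tau+7\tau^2)-5(8-4\tau+\tau^2)(49\tau^2+21\tau+3)\\
 =44+(2-\tau)\Bigl((\tau-\tfrac14)(245\tau^2-548\tau+328)+\tfrac14\tau^2\Bigr)
\end{multline*}
and the quadratic $245\tau^2-548\tau+328$ has no real root.

The identities $I_0'=I_1$ and $I_1'=I_0-I_1/\tau$ give the Riccati equation
\[
 Q'=2Q-1-Q(Q-1)/\tau.
\]
The function $2\tau-1$ is a subsolution for $\tau\ge2$, and $Q(2)\ge3$. Thus $Q\ge2\tau-1$ on $[2,\infty)$, where consequently
\[
 \varphi(\tau)\ge\frac{72-30/\tau}{49+21/\tau+3/\tau^2}.
\]
The right side is increasing. Its values at $\tau=2,4,8$ are $228/241$, $1032/871$, and $4368/3307$. This proves \eqref{e:steps}.

Finally, $\tau^{s/2}$ is increasing and $(e^{-\tau}I_0)'=-e^{-\tau}(I_0-I_1)$, so
\[
 \mathbb P_s([\tau,\infty))\ge\mathbb P_0([\tau,\infty))=e^{-\tau}I_0(\tau).
\]
The first eight terms of the power series give $I_0(4)>11$ and $I_0(8)>420$, while $e^4<55$ and $e^8<3000$. Therefore
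\[
 \int\varphi\,d\mathbb P_s\ge0.9375+0.2425\cdot0.2+0.14\cdot0.14>1.\qedhere
\]
\end{proof}

\subsection{An upper bound from arrays of balls}
For $\ell\ge\ell_0$, let $\Bb$ be the perimeter per period of the array of balls of radius $\rho$, divided by $\Pp_s(E_1)$. When $s$ is small and $\ell$ is near $\ell_0$, our estimate needs the interaction between neighboring balls.

\begin{lemma}\label{l:balls}
For every $s\in(0,1)$ and $\ell\ge\ell_0$,
\[
 \Bb<e^{-4s\lambda/5}\qquad\text{and}\qquad \Bb<\bigl(\tfrac25\rho^2\bigr)^{-s/2}.
\]
\end{lemma}

\begin{proof}
The fractional perimeter of one ball of volume $V=2\pi\ell$ and the perimeter per period of the cylinder are, respectively,
\[
 \frac{12\pi V(2\rho)^{-s}}{s(1-s)(3-s)}\quad\text{and}\quad\frac{8\pi V2^{-s}}{s(1-s)(2-s)g_s},\qquad
 g_s=\frac{\Gamma(1-\frac s2)\Gamma(\frac{3+s}2)}{\Gamma(1+\frac s2)\Gamma(\frac{3-s}2)};
\]
see \cite[Section 2.1]{Seo2}. The perimeter per period of the array is that of one ball minus its interactions with all the others. Since $|X|^{-3-s}$ is subharmonic away from the origin, each of the two nearest neighbors contributes at least $V^2(2\ell)^{-3-s}$. Hence
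\begin{equation}\label{e:ball-ratio}
 \Bb\le\kappa_s\rho^{-s}\bigl(1-sJ_se^{-(6+2s)\lambda}\bigr),
\end{equation}
where
\[
 \kappa_s=\frac{1-s/2}{1-s/3}\,g_s,\qquad J_s=\frac7{320}(1-s)\Bigl(1-\frac s3\Bigr)\Bigl(\frac{\rho_0}{\ell_0}\Bigr)^s.
\]
As $e^{-1/2}<\rho_0/\ell_0<1$, we have $\frac7{320}(1-2s)_+\le J_s\le\frac7{320}$.

The product formula for the Gamma function gives
\[
 \log g_s=2\sum_{n\ge2}(-1)^n\operatorname{artanh}(s/n).
\]
This is an odd power series in $s$ with positive coefficients. The first coefficient is $2-2\log2$, and their sum is $\log g_1=\log2$. Thus
\begin{align*}
 \frac{\log\kappa_s}s
 &\le2-2\log2+(3\log2-2)s^2-\frac16-\frac{5s}{72}-\frac{19s^2}{648}-\frac{65s^3}{5184}\\
 &\le p(s):=0.4471-0.069s+0.051s^2-0.012s^3.
\end{align*}
The polynomial $p$ is convex on $[0,1]$, with $p(1/2)<0.424$ and $p(1)<0.418$. In particular $p\le0.4471<\frac12\log\frac52$, which gives the second assertion. Checking at $s=0,\frac12,1$ and using convexity also gives
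\[
 p(s)<0.4256+\tfrac7{320}(1-2s)_+\le\log\rho_0+J_s.
\]
Since $e^{-(6+2s)\lambda}\ge1-8\lambda$, we conclude from \eqref{e:ball-ratio} that
\[
 \frac{\log\Bb}s\le p(s)-\log\rho_0-\lambda-J_s+8J_s\lambda<-\frac{33}{40}\lambda\le-\frac45\lambda.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{s:main}
\begin{proof}[Proof of Proposition~\ref{p:unduloid}]
Write $E=E_v$ and normalize as in Section~\ref{s:profile}. By Lemma~\ref{l:slope}, $v$ is smooth. We must show that $\F(v)>1$ for $\ell\le\ell_0$ and that $\F(v)>\Bb$ for $\ell>\ell_0$.

Suppose first that $\rho\le2$, and set
\[
 \varepsilon=\frac{\ell_*^2}{40}=\frac{e^{6\lambda}}7.
\]
Then $1/7\le\varepsilon<1$, because $\ell_*\le16/3$. Lemma~\ref{l:pointwise}, the constraint \eqref{e:constraint}, and the bound $\beta_-\le\mu$ give $\Ee\le\varepsilon\mu\gamma$. By \eqref{e:hermite} and \eqref{e:poincare},
\begin{equation}\label{e:key}
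 \F(v)-1\ge\frac{sq}{12}\bigl(\sigma_\varepsilon(\pi/\ell)-1\bigr)\av{\delta^2}.
\end{equation}

\smallskip
\noindent\emph{Short periods: $\ell\le\ell_0$.}
Here $\varepsilon=1/7$, and $\sigma_{1/7}(\pi/\ell)>1$ by Lemma~\ref{l:quadratic}. Since $v$ is nonconstant, \eqref{e:key} gives $\F(v)>1$.

\smallskip
\noindent\emph{Intermediate periods: $\ell>\ell_0$ and $\rho\le2$.}
Concavity of $\sigma_\varepsilon$ in $k^2$ and monotonicity of $\sigma_\varepsilon/(1-\varepsilon)$ give
\[
 \sigma_\varepsilon(\pi/\ell)\ge\frac{\ell_0^2}{\ell^2}\cdot\frac{1-\varepsilon}{6/7}\,\sigma_{1/7}(\pi/\ell_0)>\frac76e^{-6\lambda}-\frac16.
\]
Consequently,
\[
 1-\sigma_\varepsilon(\pi/\ell)\le\frac76(1-e^{-6\lambda})\le\frac{7\lambda}{1+3\lambda}.
\]
By Lemma~\ref{l:constraints},
\[
 \av{\delta^2}\le\frac45\rho_0^2e^{2\lambda}-1\le\frac54(1+3\lambda).
\]
By convexity, the last inequality needs to be checked only at the endpoints $\lambda=0$ and $\lambda=\log(2/\rho_0)>0.267$. The middle expression is less than $1$ at the first and equals $2.2$ at the second. Now \eqref{e:key} and Lemma~\ref{l:balls} yield
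\[
 1-\F(v)\le\frac{35}{48}sq\lambda<\frac45s\lambda\Bigl(1-\frac25s\lambda\Bigr)\le1-e^{-4s\lambda/5}<1-\Bb,
\]
where we used $1-\frac25s\lambda\ge q$.

\smallskip
\noindent\emph{Long periods: $\rho>2$.}
By \eqref{e:long} and Lemmas~\ref{l:constraints} and~\ref{l:balls},
\[
 \F(v)\ge\Bigl(\frac34+\frac{\rho^2}5\Bigr)^{-s/2}\ge\Bigl(\frac25\rho^2\Bigr)^{-s/2}>\Bb.\qedhere
\]
\end{proof}

We turn to minimizers. Let $L=1$, and let $\Ii(V)$ be the minimum of $\Pp_s$ at volume $V$. Denote by $E^\theta$ the dilation of $E$ in the variable $z$ that multiplies volume by $\theta$. Plancherel's theorem gives
\begin{equation}\label{e:scaling}
 \Pp_s(E^\theta)=C_s\,\theta\sum_{j\in\mathbb Z}\int_{\R^2}\Bigl(4\pi^2j^2+\frac{|\zeta|^2}\theta\Bigr)^{s/2}|\widehat\chi_E(j,\zeta)|^2\,d\zeta.
\end{equation}
Hence $\Ii(V)/V$ is nonincreasing and $\Ii(V)/V^q$ is nondecreasing. In particular, $\Ii$ is continuous and
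\begin{equation}\label{e:lipschitz}
 \Ii(V')\ge\Ii(V)-\frac{\Ii(V)}V|V'-V|\qquad(V,V'>0).
\end{equation}

Let $E$ be a minimizer, and let $E\triangle F$ be contained in a ball $B$ of radius $1/4$. Repeat this modification in every period. The change in $\Pp_s$ equals the change in the localized perimeter $P_s(\,\cdot\,;B)$ of \cite{CRS}, up to the interaction of the modification with its own translates. That interaction is at most $C|E\triangle F|^2$ in absolute value. By \eqref{e:lipschitz},
\begin{equation}\label{e:almost}
 P_s(E;B)\le P_s(F;B)+\Lambda|E\triangle F|,\qquad \Lambda=C+\Ii(V)/V.
\end{equation}
We use two known facts about sets satisfying \eqref{e:almost}. As usual, $\partial E$ consists of the points near which neither $E$ nor its complement is a null set.
\begin{enumerate}
\item[(R1)] There are $c>0$ and $r_0\in(0,1/4)$, depending only on $s$ and on an upper bound for $\Lambda$, such that $E$ and its complement both have measure at least $cr^3$ in $B_r(X)$ whenever $X\in\partial E$ and $r\le r_0$. See \cite[Theorem 1.7]{MV} and \cite[Theorem 2.2]{DVV}.
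\item[(R2)] In $\R^3$, the boundary is a $C^{1,\alpha}$ surface outside a closed set of Hausdorff dimension zero. Blow-ups at boundary points are $s$-minimal sets with the origin on their boundary, and a point is regular if one of its blow-ups is a half-space. See \cite[Theorem 1.6]{MV}, \cite[Section 3]{FFMMM}, and \cite{DVV}; the dimension bound rests on \cite{SV}.
\end{enumerate}

\begin{lemma}\label{l:minimizers}
Every minimizer $E_v$ is a straight cylinder or an array of drops. Moreover,
\begin{equation}\label{e:oscillation}
 \sup v-\inf v\le C\,\Ii(V),
\end{equation}
where $C$ depends only on $s$ and on an upper bound for $\Ii(V)/V$.
\end{lemma}

\begin{proof}
Write $E=E_v$, with $v$ even and nonincreasing on $(0,1/2)$. The projection of $\partial E$ to $\R^2$ contains the annulus $\{\inf v<|z|^2<\sup v\}$. A maximal $2r_0$-separated subset of this annulus has at least $(\sup v-\inf v)/(4r_0^2)$ points. The balls of radius $r_0$ about corresponding points of $\partial E$ are disjoint modulo the period. By (R1), each contributes a fixed positive amount to $\Pp_s(E)$. This proves \eqref{e:oscillation}.

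\smallskip
\noindent\emph{Smoothness away from the axis.}
The singular set is invariant under rotations about the axis, so by (R2) it lies on the axis. Near a regular point, $E$ agrees with the subgraph of a globally Lipschitz function $f$. Perturbations of $f$ with mean zero show that this subgraph weakly has nonlocal mean curvature $\text{const}+U(y,f(y))$ near the point. Here $U$ is the potential of the difference between $E$ and the subgraph, which is smooth there. By \cite[Section 1.1]{Fall}, a Lipschitz weak solution is of class $C^{2,\alpha}$ for some $\alpha>0$ when the right side is Lipschitz, and it has more than one derivative beyond the right side when the latter is of class $C^{k,\alpha}$, $k\ge1$. By iteration, the regular part of $\partial E$ is smooth and $H_s$ is locally constant on it. The same kind of bootstrap is used for volume-constrained minimizers in \cite{CN}.

\smallskip
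\noindent\emph{Profiles with $\inf v>0$.}
In this case $\partial E$ is smooth and connected, so $E$ is a cylinder or a nonlocal unduloid. Proposition~\ref{p:unduloid} excludes the second possibility.

\smallskip
\noindent\emph{Profiles that vanish on an interval.}
Suppose that $v>0$ on $(0,x_0)$ and $v=0$ on $(x_0,1/2)$, where $x_0<1/2$. Modulo the period, $\partial E$ meets the axis only at $(\pm x_0,0)$. Near each of these points, $E$ lies on one side of a plane through the point. A blow-up is therefore an $s$-minimal set contained in a half-space and touching its boundary. By the Euler--Lagrange inequality \cite[Theorem 5.1]{CRS}, it is that half-space. Thus both points are regular, and $E$ is an array of drops.

\smallskip
\noindent\emph{Exclusion of touching drops.}
It remains to exclude the case in which $v$ is positive on the open half period and tends to zero at its end. We dilate so that $\av v=1$ and the period is $2\ell$. If $\sqrt{v(\ell-h)}=r$ with $h$ small, the complement of $E$ in $B_r((\ell,0))$ lies in $\{|x-\ell|\le h\}$. By (R1), $r\le Ch$. Hence
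\begin{equation}\label{e:cone}
 v(x)\le C(x-\ell)^2\qquad\text{near }x=\ell.
\end{equation}
Write $R=R_m(a,b)$ and
\[
 A=\tot{\frac{m(a+b)+(a-b)^2}R}.
\]
The integrand equals $R-m(m+a+b)/R$, which is at most $R-m$. Thus $A\le\F(v)<\infty$.

For $\eta>0$, let $\phi(r)=\min\{r/\eta,1\}$. The profile $v+\theta(\phi(v)-\av{\phi(v)}v)$ is admissible for small $\theta$ of either sign. Along this family, $a+b$ and $|a-b|$ change by bounded factors, so the derivative of $R$ is dominated by a multiple of the integrand of $A$. Minimality gives
\[
 \tot{\frac{m(\phi(a)+\phi(b))+(a-b)(\phi(a)-\phi(b))}R}=\av{\phi(v)}A\le A.
\]
The second term in the numerator is nonnegative, and $v>0$ almost everywhere. Letting $\eta\downarrow0$, we obtain $\tot{2m/R}\le A$. In other words,
\[
 \tot{N/R}\le0,\qquad N=2m-m(a+b)-(a-b)^2.
\]

Now compare $v$ with $(1-\theta)v+\theta$, where $0<\theta<1$, and denote the corresponding square root by $R^\theta$. Since $(R^\theta)^2=R^2+2\theta N+\theta^2(a-b)^2$, we have
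\[
 R^\theta-R=\frac{\theta N}R+\frac{\theta^2(a-b)^2}{2R}-\frac{(R^\theta-R)^2}{2R}.
\]
Minimality gives $\tot{R^\theta-R}\ge0$, and hence $\tot{(R^\theta-R)^2/R}\le\theta^2A$. By Fatou's lemma, $\tot{N^2/R^3}\le A$. On the other hand, consider the region
\[
 |x-\ell|<r,\qquad |t|<r,\qquad 2r^2<m<3r^2.
\]
For small $r$, \eqref{e:cone} gives $N\ge m$ and $R\le Cr^2$ there. The region has measure at least $cr^{1-s}$ with respect to $dx\,d\omega$. Therefore $\tot{N^2/R^3}\ge cr^{-1-s}$, which is a contradiction as $r\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The cylinder of volume $V$ has perimeter $b_sV^q$ for a constant $b_s>0$. The function $\Ii(V)/V^q$ is continuous, nondecreasing, and at most $b_s$. Hence the set of volumes at which the cylinder minimizes is closed and, with each volume, contains all larger ones. By Lemma~\ref{l:balls}, it does not contain $7\pi/160$. It is nonempty by \cite{Seo2}. This also follows from Lemma~\ref{l:minimizers}: if an array of drops minimizes at a volume $V\ge1$, then \eqref{e:oscillation} gives $V/\pi\le\sup v\le Cb_sV^q$, which bounds $V$. The set is therefore a half-line $[V_*,\infty)$ with $7\pi/160<V_*<\infty$.

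For $V<V_*$ the cylinder does not minimize, and Lemma~\ref{l:minimizers} gives (ii). Suppose that $V>V_*$ and that a minimizer $E_v$ has nonconstant profile. Then some term with $j\ne0$ in \eqref{e:scaling} is nonzero. With $\theta=V_*/V<1$, we obtain
\[
 \Ii(V_*)\le\Pp_s(E_v^\theta)<\theta^q\,\Pp_s(E_v)=b_sV_*^q,
\]
a contradiction. This proves (i).

At $V=V_*$ the cylinder minimizes, and by Lemma~\ref{l:minimizers} any other minimizer is an array of drops. To find one, take minimizers $E_{v_j}$ with volumes $V_j\uparrow V_*$. Their profiles are monotone on half a period and uniformly bounded by \eqref{e:oscillation}. A subsequence converges almost everywhere and in $L^1_{\mathrm{loc}}$ to a profile $v$. By Fatou's lemma and continuity of $\Ii$, the set $E_v$ is a minimizer of volume $V_*$. Each $\partial E_{v_j}$ meets the axis, and the constants in (R1) are uniform in $j$. Passing to the limit, we find a point of the axis in every neighborhood of which the complement of $E_v$ has positive measure. Thus $E_v$ is not a cylinder, and (iii) follows.
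\end{proof}

\end{document}
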